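\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Sch}{\Lambda^{\mathrm{Sch}}}
\newcommand{\Wsch}{W^{\mathrm{Sch}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\newtheoremstyle{numfirst}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\numberwithin{equation}{subsection}
\theoremstyle{numfirst}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\title[Idempotent Witt vectors and total positivity]{Idempotent Witt vectors and total positivity over an arbitrary semifield}
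\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borger and Grinberg computed the big Witt vectors and the Schur Witt vectors of the Boolean semifield. We compute both, together with their algebraic operations, for every additively idempotent semifield. In each case a Witt vector amounts to a doubly indexed array subject to a rule linking consecutive rows. We determine exactly which idempotent semirings admit this description. We then use the idempotent case to identify the Schur Witt vectors of any semifield other than a field with solutions of the $Q$-system.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Borger}, Borger extended the big Witt vector functor from commutative rings to commutative semirings. There are in fact two extensions, $W$ and $\Wsch$, and over the nonnegative reals the second recovers the theory of totally positive power series. Over a ring, a Witt vector is given by an arbitrary sequence of elements. Without subtraction, it is a solution of an infinite system of equations with one unknown for each partition, and this system has been solved over very few semirings. Borger and Grinberg~\cite{BG} solved it over the Boolean semifield $\Bool=\{0,1\}$, in which $1+1=1$. They found that $W(\Bool)$ and $\Wsch(\Bool)$ are both in bijection with $\bN^2\cup\{\infty\}$, and they asked for an explicit description of $W(A)$, with its sum, product and plethysms, for general $\Bool$-algebras $A$.

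Here we give one whenever $A$ is a semifield, and we find the exact class of $\Bool$-algebras over which it remains valid. For $\Wsch$, we then drop the hypothesis $1+1=1$ and treat all semifields.

We begin with the definitions. Let $\Lambda_\bN$ and $\Sch$ be the semirings of nonnegative integral combinations of the monomial symmetric functions $m_\lambda$ and of the Schur functions $s_\lambda$, respectively. For a semiring $A$, put
$$
W(A)=\Hom(\Lambda_\bN,A),\qquad \Wsch(A)=\Hom(\Sch,A).
$$
Now let $A$ be a $\Bool$-algebra, ordered by $a\leq b\Leftrightarrow a+b=b$. Let $\cM(A)$ be the set of arrays $(w_{i,n})_{i,n\geq1}$ in $A$ such that, for all $i,m,n\geq 1$,
\begin{equation}\label{eq:M}
w_{i+1,n}\leq w_{i,n},\qquad
w_{i,m}w_{i,n}=w_{i,m+n}+w_{i,m}w_{i+1,n}+w_{i+1,m}w_{i,n}.
\end{equation}
Let $\cS(A)$ be the set of arrays $(u_{i,j})_{i,j\geq1}$ in $A$ such that
\begin{equation}\label{eq:S}
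u_{i,j}=u_{i+1,j}+u_{i,j+1}.
\end{equation}
We say that $A$ has \emph{bounded division} if, for each $a\in A$, multiplication by $a$ is a bijection between the intervals $[0,a]$ and $[0,a^2]$. Every idempotent semifield has this property. So does every bounded distributive lattice, and so does the semiring of finitely generated ideals of a Pr\"ufer domain.

\begin{theorem}\label{thm:A}
For a $\Bool$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ has bounded division.
\item A bijection $\cM(A)\to W(A)$, $w\mapsto f_w$, is defined by the permanents
$$
f_w(m_\lambda)=\sum_{\pi\in S_\ell}\ \prod_{j=1}^{\ell}w_{\pi(j),\lambda_j},
$$
where $\ell$ is the length of $\lambda$.
\item A bijection $\cS(A)\to\Wsch(A)$, $u\mapsto f_u$, is defined by
$$
f_u(s_\lambda)=\prod_{(i,j)\in\lambda}u_{i,j}.
$$
\end{enumerate}
\end{theorem}

A $\Bool$-algebra with bounded division is a distributive lattice, by~(\ref{lem:division}) below. The \emph{decreasing rearrangement} of a family $(c_s)$ of its elements is the sequence whose $k$-th term is the supremum of the meets $c_{s_1}\wedge\dots\wedge c_{s_k}$, over distinct indices $s_1,\dots,s_k$. In the cases below these suprema exist, and for totally ordered $A$ the $k$-th term is just the $k$-th largest member of the family, counted with multiplicity.

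\begin{theorem}\label{thm:B}
Suppose $A$ has bounded division. Let $f,f'\in W(A)$ have arrays $w,w'$, and let $n\geq 1$.
\begin{enumerate}
\item Column $n$ of the array of $f+f'$ is the decreasing rearrangement of the disjoint union of $(w_{i,n})_i$ and $(w'_{j,n})_j$.
\item Column $n$ of the array of $ff'$ is the decreasing rearrangement of $(w_{i,n}w'_{j,n})_{i,j}$.
\item For $\lambda\neq0$, column $n$ of the array of $m_\lambda(f)$ is the decreasing rearrangement of the products $\prod_i w_{i,n\alpha_i}$, where $x^\alpha$ runs over the monomials of $m_\lambda$ and $w_{i,0}=1$.
\end{enumerate}
\end{theorem}

The operations on $\Wsch(A)$ are given in~(\ref{subsec:schur-ops}), and the proofs occupy sections \ref{sec:division}--\ref{sec:algebras}. When $A=\Bool$, the Witt vector called $(x,y)$ in~\cite{BG} is, for either functor, the array supported on the union of the first $x$ rows and the first $y$ columns. The resemblance between the two functors observed there does not persist over the semifield $\bT=(\bR_+,\max,\times)$, where we obtain the following analogue of the Edrei--Thoma theorem.

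\begin{corollary}\label{cor:ET}
\begin{enumerate}
\item The formula $w_{i,n}=\max\{a_i^n,g_n\}$ identifies $W(\bT)$ with the set of pairs of nonnegative real sequences $(a,g)$ satisfying
$$
a_1\geq a_2\geq\cdots,\qquad g_{m+n}\leq g_mg_n,\qquad \lim_i a_i=\lim_n g_n^{1/n}.
$$
\item The formula $u_{i,j}=\max\{a_i,b_j\}$ identifies $\Wsch(\bT)$ with the set of pairs of weakly decreasing nonnegative real sequences $(a,b)$ having the same limit.
\end{enumerate}
\end{corollary}

The closest earlier work after~\cite{BG} concerns the Schur side over $\bT$. Rietsch \cite{Rietsch,Rietsch2} tropicalizes totally positive Toeplitz matrices, describes the result by \emph{min-ideal fillings}, and parametrizes these by pairs of sequences. Up to taking logarithms, her infinite fillings are the nowhere zero elements of $\cS(\bT)$. So these arrays and their parametrization are not new, and part~(2) of the corollary should be viewed as a Witt vector form of her tropical Edrei theorem. In finitely many variables, Fritz (\cite{Fritz}, section~3) showed that every homomorphism with trivial kernel from Schur-positive polynomials to $\bT$ is an evaluation map. We know of no earlier counterpart of part~(1). The sequence $g$ appearing there is a feature of infinitely many variables, and the tool we use to control it is the sunflower lemma.

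In section~\ref{sec:semifields}, we leave the idempotent setting. Call a semifield \emph{strict} if it is not a field. For a strict semifield $K$, let $\cQ(K)$ be the set of arrays $(R_{i,j})_{i,j\geq0}$ in $K$ which solve the \emph{$Q$-system}
\begin{equation}\label{eq:Q}
R_{0,j}=R_{i,0}=1,\qquad
R_{i,j}^2=R_{i-1,j}R_{i+1,j}+R_{i,j-1}R_{i,j+1}\quad(i,j\geq1),
\end{equation}
and in which $R_{i,j}=0$ implies $R_{i+1,j}=R_{i,j+1}=0$. Write $j^i$ for the rectangular partition with $i$ parts equal to $j$.

\begin{theorem}\label{thm:C}
For every strict semifield $K$, the map $f\mapsto\big(f(s_{j^i})\big)_{i,j}$ is a bijection $\Wsch(K)\to\cQ(K)$.
\end{theorem}

Since Witt vectors of fields are classical, this determines $\Wsch$ on all semifields. Injectivity comes from the familiar subtraction-free use of Pl\"ucker relations, as in Berenstein--Fomin--Zelevinsky~\cite{BFZ}, and for $K=\bR_+$ the theorem is a form of the classical test of total positivity by solid minors. The substance is surjectivity when $K$ lacks additive cancellation. It says that every identity among Schur functions can be deduced from~(\ref{eq:Q}) by adding, multiplying and dividing. We prove it by using theorem~(\ref{thm:A}) to locate the subtractions that can be carried out safely.

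Section~\ref{sec:complements} explains the coincidence between Schur and $p$-typical Witt vectors noticed in~\cite{BG}. It also deals with two cases we do not cover: $\Bool$-algebras with nilpotents, and the functor $W$ on non-idempotent semifields. In both we show by example that no description of the present kind exists.

\section{Background and conventions}

\subsection{Semifields}
Semirings are commutative, and a semifield is a nonzero semiring whose nonzero elements are invertible. In a strict semifield $K$, the equation $x+y=0$ forces $x=y=0$, since otherwise $y/x$ would be an additive inverse of $1$. In particular there is a homomorphism $\bQ_+\to K$.

A \emph{tropical semifield} is an idempotent semifield whose order is total, that is, a totally ordered abelian group together with a least element $0$, with $\max$ as addition. The letter $T$ always denotes one. In $T$, the inequality $x^k\leq y^k$ with $k\geq1$ implies $x\leq y$. Passing to the divisible hull of $T^\times$ embeds $T$ in a tropical semifield in which all roots exist. The word \emph{decreasing} is always meant weakly.

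\subsection{Witt vectors}\label{subsec:witt}
For symmetric functions we follow~\cite{Macdonald}, and for Witt vectors~\cite{Borger}. We write $\psi_n=m_{(n)}$ for the power sums, $\ell(\lambda)$ for the length of $\lambda$, and $\mu\uplus\nu$ for the partition whose parts are those of $\mu$ and $\nu$ together. A Witt vector is \emph{nowhere zero} if it vanishes on no basis element.

If $H$ is a sum of monomials in two alphabets $x,x'$, let $F\circ H$ be the result of substituting these monomials for the variables of $F$. The Witt vectors $f+f'$, $ff'$ and $m_\lambda(f)$ are the maps $F\mapsto(f\otimes f')(F\circ H)$, where $H$ is respectively
\begin{equation}\label{eq:H}
\sum_i x_i+\sum_j x'_j,\qquad \sum_{i,j}x_ix'_j,\qquad m_\lambda(x).
\end{equation}
The operations on $\Wsch$ are defined in the same way.

The Teichm\"uller lift $[a]$ is evaluation at $(a,0,0,\dots)$. The anti-Teichm\"uller lift $\{a\}\in\Wsch(A)$ sends $s_\lambda$ to $[a](s_{\lambda'})$, where $\lambda'$ is the conjugate of $\lambda$. The branching rule gives
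\begin{equation}\label{eq:branch}
(f+[a])(s_\lambda)=\sum_\mu f(s_\mu)\,a^{|\lambda/\mu|},
\end{equation}
summed over $\mu$ such that $\lambda/\mu$ is a horizontal strip. The same holds for $f+\{a\}$ with vertical strips.

\subsection{Adjoining an infinitesimal}\label{subsec:eps}
Let $K$ be a strict semifield. Let $K^\eps$ consist of $0$ and the symbols $x\eps^i$ with $x\in K^\times$ and $i\in\bZ$. Multiply them in the evident way, and add them by keeping the leading term:
$$
x\eps^i+y\eps^i=(x+y)\eps^i,\qquad x\eps^i+y\eps^j=x\eps^i\quad(i<j).
$$
Then $K^\eps$ is a strict semifield containing $K$, and it is tropical if $K$ is. The elements with $i\geq0$, together with $0$, form a subsemiring $K^\eps_0$ which contains every summand of each of its elements. Setting $\eps=0$ gives a homomorphism $\rho\colon K^\eps_0\to K$. We will use this to reduce statements to the nowhere zero case.

\section{Bounded division}\label{sec:division}

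The two results of this section allow us to pass from tropical semifields to more general $\Bool$-algebras. The first is a variant of the theorem of Jo\'o and Mincheva (\cite{JM}, section~3) on the intersection of the prime congruences. We include a direct proof. It uses the classical theorem that an abelian lattice-ordered group embeds, as a lattice-ordered group, in a product of totally ordered groups (\cite{Birkhoff}, chapter~XIII).

\begin{proposition}\label{pro:embed}
Let $A$ be a $\Bool$-algebra in which multiplication by $a$ is injective on $[0,a]$, for all $a$. Then $A$ embeds in a product of tropical semifields.
\end{proposition}

\begin{proof}
For semifields this is the theorem just quoted. So it is enough to separate distinct elements $b,c$ by a map to a semifield. Put $s=b+c$. We may assume $b<s$, and it suffices to separate $b$ from $s$.

Consider the ideals
$$
J=\{u\mid ub=us\},\qquad I=\{x\mid x\leq u\text{ for some }u\in J\}.
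$$
We claim that $I$ contains no power of $s$. If $s^k\leq u\in J$ with $k\geq1$, then the elements $s^{k-1}b$ and $s^k$ of $[0,u]$ have the same product with $u$. So they are equal, and $s^{k-1}\in J$. Repeating this gives $1\in J$, contrary to $b<s$.

Let $S$ be maximal among the multiplicative submonoids containing $s$ and disjoint from $I$, and let $\mathfrak p$ be its complement. By maximality, $p\in\mathfrak p$ if and only if $t'p^n\in I$ for some $t'\in S$ and $n\geq1$. Hence $\mathfrak p$ is an ideal and is closed downward. In $S^{-1}A$, identify $x$ and $x'$ when $x+p=x'+p$ for some $p\in S^{-1}\mathfrak p$. Every element of the quotient is zero or invertible, and it remains to see that $b$ and $s$ stay distinct.

If they do not, then $tb+p=ts+p$ for some $t\in S$ and $p\in\mathfrak p$. Call this element $y$. It lies in $S$ because $y\geq ts$. Choose $t'\in S$, $n\geq 1$ and $u\in J$ with $t'p^n\leq u$. Expanding $(tb+p)^n$ gives $y^n\leq p^n+tby^{n-1}$, and therefore $sy^n\leq sp^n+by^n$. So $z=t'y^n+u$ satisfies
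$$
sz\leq su+bt'y^n=bz\leq sz.
$$
Thus $z\in J$ and $t'y^n\in I\cap S$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:division}
Let $\hat A$ be a product of tropical semifields, and let $A\subseteq\hat A$ be a subsemiring with bounded division.
\begin{enumerate}
\item $A$ is a sublattice of $\hat A$.
\item Suppose $a_1,\dots,a_k\in A$ and $w\in\hat A$ satisfy $w\leq a_r$ for all $r$, and $a_1\cdots a_kw\in A$. Then $w\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $k=1$ in (2). Since $a_1w\leq a_1^2$, we have $a_1w=a_1b$ for some $b\leq a_1$ in $A$. Comparing coordinates gives $w=b$. Part (1) follows, because $(a+a')(a\wedge a')=aa'$ in $\hat A$.

Now let $k\geq2$, and put $a=a_1\wedge\dots\wedge a_k$ and $u=a_1\cdots a_k$. Then $a^{k-1}w\leq u$ and $u\cdot a^{k-1}w\in A$. By the first case, $a^{k-1}w\in A$, and by induction $w\in A$.
\end{proof}

\section{$W(T)$}\label{sec:W}

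In this section we compute the big Witt vectors of a tropical semifield $T$. From (\ref{subsec:lists}) through (\ref{lem:relation}), we fix a nowhere zero $f\in W(T)$.

\subsection{Lists and matchings}\label{subsec:lists}
For a finite list $\alpha$ of nonnegative integers, write $m_\alpha$ for the monomial symmetric function of the partition obtained by sorting $\alpha$, and abbreviate $f(m_\alpha)$ to $f(\alpha)$. Commas denote concatenation, and $N^k$ is a list of $k$ copies of $N$. Let $\alpha^1*\dots*\alpha^k$ be the set of lists $\gamma$, up to order and zeros, such that $m_\gamma$ occurs in $m_{\alpha^1}\cdots m_{\alpha^k}$. Its members are obtained by padding the $\alpha^r$ with zeros, permuting each, and adding them as vectors. We have
\begin{equation}\label{eq:mult}
f(\alpha^1)\cdots f(\alpha^k)=\max\{f(\gamma)\mid\gamma\in\alpha^1*\dots*\alpha^k\}.
\end{equation}
A member of $\alpha*\beta$ arises from a \emph{matching}: some entries of the left list $\alpha$ are paired with distinct entries of the right list $\beta$, paired entries are added, and the others are kept.

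Given a set $C$ of positions in $\alpha$ and an integer $k\geq1$, form the list $\alpha^{C,k}$ by replacing $\alpha_j$ with the single entry $k\alpha_j$ if $j\in C$, and with $k$ entries $\alpha_j$ if $j\notin C$. It belongs to the $k$-fold product $\alpha*\dots*\alpha$.

\begin{lemma}\label{lem:sunflower}
For every list $\alpha$ and every $k\geq1$, there is a set $C$ such that $f(\alpha)^k=f(\alpha^{C,k})$.
\end{lemma}

\begin{proof}
Let $\alpha$ have $\ell$ entries, and let $M$ be large. By~(\ref{eq:mult}), we have $f(\alpha)^M=f(\beta^1+\dots+\beta^M)$, where the vector $\beta^r$ has $\alpha_j$ in position $\iota_r(j)$ and zeros elsewhere, for some injection $\iota_r$ of $\{1,\dots,\ell\}$ into the positive integers.

The sunflower lemma of Erd\H os and Rado~\cite{ER} says that any long enough sequence of $\ell$-element sets, repetitions allowed, has a subsequence of prescribed length in which all pairwise intersections equal one set $Z$. Apply it to the images of the $\iota_r$. There are at most $\ell!$ possibilities for $\iota_r^{-1}|_Z$, and so we can find $k$ members of the subsequence for which this map is the same. Let $C$ be its image. The sum of the corresponding $k$ vectors $\beta^r$ is a rearrangement of $\alpha^{C,k}$. Therefore
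$$
f(\alpha)^M\leq f(\alpha^{C,k})f(\alpha)^{M-k}\leq f(\alpha)^M,
$$
and we can cancel $f(\alpha)^{M-k}$.
\end{proof}

The next two inequalities are all that we need from the sunflower lemma.

\begin{lemma}\label{lem:ineq}
Let $\gamma$ be a list, let $N,m,n\geq1$, and let $b\geq0$.
\begin{enumerate}
\item If $n$ divides $N$, then $f(N,n+b,\gamma)\leq f(N+b,n,\gamma)+f(N,n,b,\gamma)$.
\item The value $f(N+m,N+n,\gamma)$ is at most
$$
f(N+m+n,N,\gamma)+f(N+m,N,n,\gamma)+f(N+n,N,m,\gamma).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement has the form $f(x,y,\gamma)\leq\max_{\beta\in\mathcal L}f(\beta,\gamma)$ for a set $\mathcal L$ of lists. We claim that for each $C\subseteq\{1,2\}$ there are $k\geq1$ and $\beta^1,\dots,\beta^k\in\mathcal L$ with
\begin{equation}\label{eq:claim}
(x,y)^{C,k}\in\beta^1*\dots*\beta^k.
\end{equation}
This suffices. Indeed, if $k$ works then so do its multiples, and so one $k$ works for all four sets $C$. Each list of the form $(x,y,\gamma)^{C',k}$ then lies in some $(\beta^1,\gamma)*\dots*(\beta^k,\gamma)$. By (\ref{lem:sunflower}) and (\ref{eq:mult}), we get $f(x,y,\gamma)^k\leq\max_{\beta\in\mathcal L} f(\beta,\gamma)^k$, as required.

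\emph{Case (i): $C=\{1,2\}$.} The first member $(x',y')$ of $\mathcal L$ satisfies $x'+y'=x+y$ and $y'\leq x\leq x'$. If $x'=y'$, take $k=1$. Otherwise take $k=x'-y'$ and use
$$
k(x,y)=(x-y')(x',y')+(x'-x)(y',x').
$$

\emph{Case (ii): one of the entries $n+b$, $N+m$, $N+n$ has its position outside $C$.} Write this entry as $c+d$ in the way displayed. Splitting it into two entries $c,d$ gives a member $\beta$ of $\mathcal L$. Since $(c+d,c+d)=(c,d)+(d,c)$, we have $(x,y)^{C,2}\in\beta*\beta$.

\emph{Case (iii): statement (1) with $C=\{2\}$.} Take $k=N/n$. We must produce the vector $(N+kb,N,\dots,N)$, with positions numbered $0,\dots,k$. Use one copy of $(N+b,n)$, with its entries in positions $0$ and $k$. For each $r=1,\dots,k-1$, add a copy of $(N,n,b)$ with its entries in positions $r$, $k$ and $0$. The sum has $N+kb$ in position $0$, has $N$ in positions $1,\dots,k-1$, and has $kn=N$ in position $k$.
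\end{proof}

For $N\geq1$ and $k\geq0$, put
$$
f^N_k(\alpha)=f(N^k,\alpha)/f(N^k).
$$
These ratios satisfy a Laplace expansion. In the next two proofs, \emph{a copy of $N$} means an entry of a displayed block $N^k$ or $N^{k+1}$, even if other entries happen to equal $N$.

\begin{lemma}\label{lem:laplace}
Let $\alpha$ be a nonempty list of positive divisors of $N$, and let $\alpha_{\hat\jmath}$ be $\alpha$ with its $j$-th entry removed. Then
$$
f^N_k(\alpha)=\sum_j f^N_k(\alpha_j)\,f^N_{k+1}(\alpha_{\hat\jmath}).
$$
\end{lemma}

\begin{proof}
After clearing denominators, the statement is
$$
f(N^{k+1})f(N^k,\alpha)=\sum_j f(N^k,\alpha_j)f(N^{k+1},\alpha_{\hat\jmath}).
$$
Consider a matching of $N^{k+1}$ with $(N^k,\alpha)$. If some $\alpha_j$ is paired, let it trade sides with its partner. If not, some copy of $N$ on the left is unpaired, and we let it trade sides with $\alpha_1$. Either way, the resulting list is unchanged and is now seen to lie in $(N^k,\alpha_j)*(N^{k+1},\alpha_{\hat\jmath})$ for some $j$. This proves $\leq$.

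For the other direction, put $n=\alpha_j$ and consider a matching of $(N^k,n)$ with $(N^{k+1},\alpha_{\hat\jmath})$. Some copy of $N$ on the right is not paired with a copy of $N$ on the left. If it is paired with $n$, trading their sides shows that the result lies in $N^{k+1}*(N^k,\alpha)$. Otherwise it is unpaired. The result is then $(N,n+b,\gamma)$, where $b$ is the partner of $n$, or $0$ if there is none, and where $\gamma$ comes from the remaining entries. Move this copy of $N$ to the left, move $n$ to the right, and leave $n$ unpaired. According as we pair the copy of $N$ with $b$ or not, we obtain $(N+b,n,\gamma)$ or $(N,n,b,\gamma)$ as a member of $N^{k+1}*(N^k,\alpha)$. So (\ref{lem:ineq})(1) gives $\geq$.
\end{proof}

\begin{lemma}\label{lem:relation}
If $m,n\geq 1$ and $m+n$ divides $N$, then
$$
f^N_k(m+n)\leq f^N_k(m)f^N_k(n)\leq f^N_k(m+n)+f^N_k(m,n).
$$
\end{lemma}

\begin{proof}
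Put
$$
\mathcal A=(N^k,m)*(N^k,n),\quad \mathcal B=N^k*(N^k,m+n),\quad \mathcal C=N^k*(N^k,m,n).
$$
We have to show $\max_{\mathcal B}f\leq\max_{\mathcal A}f\leq\max_{\mathcal B\cup\mathcal C}f$.

Take a matching for $\mathcal B$. If $m+n$ is unpaired, the result lies in $\mathcal A$. If it is paired, then some copy of $N$ on the right is unpaired, and the result is $(N,m+n+N,\gamma)$ with $\gamma\in N^{k-1}*N^{k-1}$. By (\ref{lem:ineq})(1), its value is at most $f(2N,m+n,\gamma)+f(N,m+n,N,\gamma)$. Both of these lists lie in $\mathcal A$.

Now take a matching for $\mathcal A$. If $m$ is paired with $n$, the result lies in $\mathcal B$. If $m$ or $n$ is unpaired, moving it to the other side shows that the result lies in $\mathcal C$. In the remaining case the result is $(N+m,N+n,\gamma)$ with $\gamma\in N^{k-1}*N^{k-1}$. We then apply (\ref{lem:ineq})(2). The first list in that bound lies in $\mathcal B$, and the other two lie in $\mathcal C$.
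\end{proof}

\subsection{Arrays of finite type}\label{subsec:finite-type}
We turn to the construction of Witt vectors. Given an array $w$ with decreasing columns, define the weight of a monomial by $\wt(x^\alpha)=\prod_i w_{i,\alpha_i}$, where $w_{i,0}=1$. Moving an exponent to an unused variable of smaller index does not lower the weight. So the additive map $f_w$ of~(\ref{thm:A}) sends each $F\in\Lambda_\bN$ to the largest weight of a monomial of $F$.

Let $a_1\geq a_2\geq\cdots$ be elements of $T$, and let $(g_n)_{n\geq1}$ be submultiplicative, meaning $g_{m+n}\leq g_mg_n$. Expanding both sides of~(\ref{eq:M}) shows that
\begin{equation}\label{eq:ag}
w_{i,n}=a_i^n+g_n
\end{equation}
defines an element of $\cM(T)$. We say it is of \emph{finite type} if $a_i=0$ for large $i$.

In that case $f_w$ is a Witt vector. To see this, first note that $\langle g\rangle\colon m_\lambda\mapsto\prod_j g_{\lambda_j}$ is one, since its maximum on $\lambda*\mu$ is attained at $\lambda\uplus\mu$. Expanding the weights then gives
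$$
f_w(m_\lambda)=\sum_{\mu\uplus\nu=\lambda}m_\mu(a_1,a_2,\dots)\,\langle g\rangle(m_\nu),
$$
which says that $f_w=\sum_i[a_i]+\langle g\rangle$ in $W(T)$.

\begin{lemma}\label{lem:approx}
Suppose all roots exist in $T$, and let $w\in\cM(T)$. There are elements $c_i\in T$ such that $w_{i,n}=c_i^n+w_{i+1,n}$ for all $i,n$. For each $\ell$, the first $\ell$ rows of $w$ are those of an array of finite type.
\end{lemma}

\begin{proof}
By~(\ref{eq:M}), every row is submultiplicative. Fix $i$, and let $D$ be the set of $n$ with $w_{i,n}>w_{i+1,n}$. If $D$ is empty, take $c_i=0$. If $m,n\in D$, then the last two terms in~(\ref{eq:M}) are strictly less than $w_{i,m}w_{i,n}$, and so
$$
w_{i,m+n}=w_{i,m}w_{i,n}>w_{i+1,m}w_{i+1,n}\geq w_{i+1,m+n}.
$$
Thus $D$ is closed under addition, and $w_{i,m}^n=w_{i,mn}=w_{i,n}^m$ for $m,n\in D$. Hence there is a $c_i$ with $w_{i,n}=c_i^n$ on $D$. For arbitrary $n$ and for $m\in D$, we have $w_{i,n}^m\geq w_{i,mn}=c_i^{mn}$, and so $w_{i,n}\geq c_i^n$. This proves the first statement. For the second, take $g_n=w_{\ell+1,n}$, with $a_i=c_i+\dots+c_\ell$ for $i\leq\ell$ and $a_i=0$ for $i>\ell$.
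\end{proof}

\begin{proposition}\label{pro:W(T)}
The map $w\mapsto f_w$ is a bijection $\cM(T)\to W(T)$.
\end{proposition}

\begin{proof}
To check that $f_w$ is multiplicative, we may enlarge $T$. Each instance of multiplicativity involves only finitely many rows of $w$, and so it follows from (\ref{subsec:finite-type}) and~(\ref{lem:approx}). The map is injective because
\begin{equation}\label{eq:rect}
f_w(m_{n^i})=w_{1,n}\cdots w_{i,n},
\end{equation}
and a decreasing sequence in $T$ is determined by its partial products.

For surjectivity, first let $f$ be nowhere zero, and put $w_{i,n}=f(n^i)/f(n^{i-1})$. In any matching of $n^{i+1}$ with $n^{i-1}$, some entry on the left is unpaired and can be moved to the right. Hence $f(n^{i+1})f(n^{i-1})\leq f(n^i)^2$, and the columns of $w$ decrease. If all $\ell$ parts of $\lambda$ divide $N$, then iterating~(\ref{lem:laplace}) gives
$$
f(\lambda)=\sum_{\pi\in S_\ell}\prod_j f^N_{\pi(j)-1}(\lambda_j).
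$$
Taking $\lambda=n^i$ for $i=1,2,\dots$ shows that $f^N_{i-1}(n)=w_{i,n}$ whenever $n$ divides $N$. Therefore $f=f_w$. Finally, choose $N$ divisible by $m$, $n$ and $m+n$. By~(\ref{lem:laplace}),
$$
f^N_{i-1}(m,n)=w_{i,m}w_{i+1,n}+w_{i+1,m}w_{i,n}\leq w_{i,m}w_{i,n}.
$$
Together with~(\ref{lem:relation}), this gives~(\ref{eq:M}).

Now let $f$ be arbitrary. With the notation of~(\ref{subsec:eps}), put $g_n=\eps^n$ and $\tilde f=f+\langle g\rangle\in W(T^\eps_0)$. Then $\rho\circ\tilde f=f$, and $\tilde f$ is nowhere zero. So $\tilde f$ comes from an array $\tilde w\in\cM(T^\eps)$. Its entries lie in $T^\eps_0$, because $\tilde w_{i,n}\leq\tilde w_{1,n}=\tilde f(\psi_n)$. Then $\rho(\tilde w)\in\cM(T)$ is an array for $f$.
\end{proof}

\begin{proposition}\label{pro:ops}
Theorem~(\ref{thm:B}) holds for $A=T$. Moreover, in each of its three families, the $k$ largest members can be found in a finite set of indices that does not depend on $T$, $f$ or $f'$.
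\end{proposition}

\begin{proof}
Let $H$ be one of the sums~(\ref{eq:H}), and let $h$ be the resulting Witt vector. Give monomials in $x,x'$ weights, using $w$ for $x$ and $w'$ for $x'$. The family in question is $(\wt(X^n))_X$, where $X$ runs over the monomials of $H$. Suppose each $X$ involves at most $r$ variables. If $X$ involves variables of index greater than $r+k$, these can be replaced by unused variables of index at most $r+k$ in at least $k$ ways, none of which lowers $\wt(X^n)$. This proves the second statement.

The value $h(m_{n^k})$ is the maximum of $\wt(X_1^n\cdots X_k^n)$ over distinct monomials $X_1,\dots,X_k$ of $H$. By~(\ref{eq:rect}), it is enough to prove
\begin{equation}\label{eq:weights}
\max\wt(X_1^n\cdots X_k^n)=\max\wt(X_1^n)\cdots\wt(X_k^n).
\end{equation}
The inequality $\leq$ holds because the rows of $w$ and $w'$ are submultiplicative. Both sides depend on only finitely many rows, and so for the converse we may enlarge $T$ and assume that $w$ and $w'$ are of finite type. Write $w$ as in~(\ref{eq:ag}).

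Take distinct $X_1,\dots,X_k$. Whenever $x_i$ occurs in some $X_q^n$ with an exponent $e$ such that $w_{i,e}=g_e$, replace it in $X_q$ by a new variable $x_{i'}$ which has $a_{i'}=0$ and is used nowhere else. Do the same in the alphabet $x'$. The $X_q$ remain distinct monomials of $H$, and the weights $\wt(X_q^n)$ do not change. Each surviving factor $x_i^e$ in an old variable has weight $a_i^e$. Since $w_{i,e_1+e_2+\cdots}\geq a_i^{e_1}a_i^{e_2}\cdots$, and likewise for $x'$, the weight of the product is now at least the product of the weights.
\end{proof}

\section{$\Wsch(T)$}\label{sec:Wsch}

We now do the same for the Schur Witt vectors. The first steps work over any strict semifield and will be used again in section~\ref{sec:semifields}.

\subsection{Pl\"ucker relations}\label{subsec:plucker}
Put $r_{i,j}=s_{j^i}=\det(h_{j-a+b})_{1\leq a,b\leq i}$, where the $h_n$ are the complete symmetric functions. The Desnanot--Jacobi identity, applied to the determinant for $r_{i+1,j}$, says that the array $r$ solves~(\ref{eq:Q}). This relation and those in the next lemma are well known. See Kleber~\cite{Kleber} for such identities and their history.

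\begin{lemma}\label{lem:three-term}
Order the partitions by $\lambda_1+\ell(\lambda)$, and break ties by $\lambda_1\ell(\lambda)-|\lambda|$. If $\lambda$ is nonzero and not rectangular, there is an identity
$$
s_\lambda s_\mu=s_\alpha s_\beta+s_\gamma s_\delta
$$
in which $\mu\subseteq\lambda$ and all of $\mu,\alpha,\beta,\gamma,\delta$ strictly precede $\lambda$.
\end{lemma}

\begin{proof}
Put $n=\ell(\lambda)$. Encode a partition $\nu$ of length at most $n$ by the set $\{\nu_k+n-k\mid 1\leq k\leq n\}$. By the Jacobi--Trudi formula, $s_\nu$ is the maximal minor of $(h_{i-n+l})_{i\geq0,\,1\leq l\leq n}$ on these rows, taken in decreasing order. The set $I$ encoding $\lambda$ omits $0$ and is not an interval. So if $d=\max I$, there is a $b\in I$ with $c=b+1\notin I$ and $0<b<c<d$. Write $[p,q]$ for the minor on the rows $(I\setminus\{b,d\})\cup\{p,q\}$. The three-term Pl\"ucker relation reads
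$$
[b,d]\,[0,c]=[0,b]\,[c,d]+[0,d]\,[b,c].
$$
Here $[b,d]=s_\lambda$, and the partition of $[0,c]$ is contained in $\lambda$. That of $[c,d]$ has one more box than $\lambda$, with the same length and first part. For each of the other four, the length and first part are at most those of $\lambda$, and one of them is smaller because the set contains $0$ or omits $d$.
\end{proof}

\begin{corollary}\label{cor:rectangles}
\begin{enumerate}
\item Each $s_\lambda$ is a ratio of two nonzero polynomials in the $r_{i,j}$ with coefficients in $\bN$.
\item For a strict semifield $K$, the map $f\mapsto(f(r_{i,j}))$ is an injection $\Wsch(K)\to\cQ(K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): Use (\ref{lem:three-term}) and induction.

(2): If $\mu\subseteq\lambda$, then $s_\lambda$ is a summand of $s_\mu s_1^{|\lambda/\mu|}$, and so $f(s_\mu)=0$ implies $f(s_\lambda)=0$. Thus the image lies in $\cQ(K)$. In the identity of~(\ref{lem:three-term}), either $f(s_\mu)=0$, in which case $f(s_\lambda)=0$, or we can divide by $f(s_\mu)$. By induction, $f$ is determined by its values on rectangles.
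\end{proof}

\begin{lemma}\label{lem:hook}
Let $a$ and $b$ be decreasing sequences in $T$ with finitely many nonzero terms, and put $u_{i,j}=a_i+b_j$. Then $f_u=\sum_i[a_i]+\sum_j\{b_j\}$.
\end{lemma}

\begin{proof}
Let $a$ have $p$ nonzero terms, and let $b$ have $q$. We use induction on $p+q$, the case $p+q=0$ being clear. Conjugating partitions if necessary, assume that $a_p$ is the smallest of all the nonzero terms. Let $u^-$ be the array obtained after replacing $a_p$ by $0$. It vanishes outside the hook $H=\{(i,j)\mid i<p\text{ or }j\leq q\}$. On $H$ it agrees with $u$, and its entries there are at least $a_p$.

By induction and~(\ref{eq:branch}), the right side sends $s_\lambda$ to the maximum of $f_{u^-}(s_\mu)a_p^{|\lambda/\mu|}$ over all $\mu\subseteq\lambda\cap H$ such that $\lambda/\mu$ is a horizontal strip. If $(p+1,q+1)\in\lambda$, there is no such $\mu$, and $f_u(s_\lambda)=0$ too. Otherwise the maximum is attained at $\mu=\lambda\cap H$. It equals $f_u(s_\lambda)$, since $u_{p,j}=a_p$ for $j>q$.
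\end{proof}

\subsection{The normalized $Q$-system}\label{subsec:XY}
For a nowhere zero solution $R$ of~(\ref{eq:Q}) in any semifield, put
$$
X_{i,j}=\frac{R_{i-1,j}R_{i+1,j}}{R_{i,j}^2},\qquad
Y_{i,j}=\frac{R_{i,j-1}R_{i,j+1}}{R_{i,j}^2},\qquad
u_{i,j}=\frac{R_{i,j}R_{i-1,j-1}}{R_{i-1,j}R_{i,j-1}}
$$
for $i,j\geq1$, and put $X_{i,0}=Y_{0,j}=1$. Then $X_{i,j}+Y_{i,j}=1$ for $i,j\geq 1$, and
\begin{equation}\label{eq:XYu}
R_{i,j}=\prod_{k\leq i,\ l\leq j}u_{k,l},\qquad
X_{i,j}=\prod_{l\leq j}\frac{u_{i+1,l}}{u_{i,l}},\qquad
Y_{i,j}=\prod_{k\leq i}\frac{u_{k,j+1}}{u_{k,j}}.
\end{equation}
The following lemma corresponds to the passage from Toeplitz matrices to ideal fillings in~\cite{Rietsch}.

\begin{lemma}\label{lem:Q-to-S}
If $R\in\cQ(T)$ is nowhere zero, then $u\in\cS(T)$.
\end{lemma}

\begin{proof}
Put
$$
x_{i,j}=\frac{u_{i+1,j}}{u_{i,j}}=\frac{X_{i,j}}{X_{i,j-1}},\qquad
y_{i,j}=\frac{u_{i,j+1}}{u_{i,j}}=\frac{Y_{i,j}}{Y_{i-1,j}}.
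$$
We show $x_{i,j}\leq1$ by induction on $j$. If $X_{i,j-1}=1$, then $x_{i,j}=X_{i,j}\leq1$. Otherwise $j\geq2$ and $Y_{i,j-1}=1$, and hence $y_{i+1,j-1}\leq1\leq y_{i,j-1}$. The identity $x_{i,j}\,y_{i,j-1}=x_{i,j-1}\,y_{i+1,j-1}$ then gives $x_{i,j}\leq x_{i,j-1}\leq1$. By symmetry, $y_{i,j}\leq1$. Therefore
$$
1=X_{i,j}+Y_{i,j}\leq x_{i,j}+y_{i,j}\leq1,
$$
which is~(\ref{eq:S}).
\end{proof}

\begin{proposition}\label{pro:Wsch(T)}
The map $u\mapsto f_u$ is a bijection $\cS(T)\to\Wsch(T)$.
\end{proposition}

\begin{proof}
An array $u\in\cS(T)$ decreases along rows and columns, and it satisfies
\begin{equation}\label{eq:border}
u_{i,j}=u_{i,\ell}+u_{\ell,j}\qquad(i,j\leq\ell).
\end{equation}
Indeed, this is clear if $i=\ell$ or $j=\ell$, and it follows in general from~(\ref{eq:S}) by descending induction. So by~(\ref{lem:hook}), the map $f_u$ agrees with a Witt vector in degrees at most $\ell$, for every $\ell$. Hence it is a Witt vector.

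Let $\mu$ be $j^i$ with its corner removed. Then $u_{i,j}=f_u(r_{i,j})/f_u(s_\mu)$ if $f_u(s_\mu)\neq0$, and $u_{i,j}=0$ otherwise. This proves injectivity.

Let $f$ be a nowhere zero Witt vector. By~(\ref{lem:Q-to-S}), there is a $u\in\cS(T)$ such that $f$ and $f_u$ agree on rectangles, and then $f=f_u$ by~(\ref{cor:rectangles}). For general $f$, add the Witt vector $s_\lambda\mapsto\eps^{|\lambda|}$, whose array is constant. The sum $\tilde f\in\Wsch(T^\eps_0)$ is nowhere zero, and its array $\tilde u$ has entries in $T^\eps_0$ because $\tilde u_{i,j}\leq\tilde f(s_1)$. Then $\rho(\tilde u)$ is an array for $f$.
\end{proof}

\subsection{The operations on Schur Witt vectors}\label{subsec:schur-ops}
For finite families $a,b$ in a semiring, write $(a;b)=\sum[a_i]+\sum\{b_j\}$, and write $ab$ for the family of all products $a_ib_j$. Then
\begin{align*}
(a;b)+(a';b')&=(a\sqcup a';\,b\sqcup b'),\\
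(a;b)\,(a';b')&=(aa'\sqcup bb';\,ab'\sqcup ba'),\\
s_\lambda\big((a;b)\big)&=(c^{\mathrm{ev}};c^{\mathrm{odd}}).
\end{align*}
Here $c^{\mathrm{ev}}$ and $c^{\mathrm{odd}}$ list, with multiplicity, the monomials of $\sum_\mu s_\mu(a)s_{\lambda'/\mu'}(b)$ of even and of odd degree in $b$. It is enough to check these identities when the entries are indeterminates, and there they follow by evaluating at the power sums, using $[a](\psi_n)=a^n$ and $\{b\}(\psi_n)=(-1)^{n-1}b^n$.

They determine the operations on all of $\Wsch(T)$. The $(i,j)$ entry of an array depends only on the values of the Witt vector in degrees at most $ij$. To compute it for a sum or product, take $\ell\geq ij$, and for $s_\lambda$ take $\ell\geq ij|\lambda|$. Replace each input $u$ by $\big((u_{k,\ell})_{k\leq\ell};(u_{\ell,k})_{k\leq\ell}\big)$ and apply the formula above. Then rearrange the two resulting families in decreasing order, padding with zeros, and add the $i$-th term of the first to the $j$-th term of the second.

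\section{Witt vectors of $\Bool$-algebras}\label{sec:algebras}

We can now assemble the proofs of the results on idempotent semirings.

\subsection{Proof of theorem~(\ref{thm:A})}
Suppose $A$ has bounded division, and embed it in a product $\hat A$ of tropical semifields by~(\ref{pro:embed}). The functors $\cM,\cS,W,\Wsch$ preserve products and inclusions, and so (2) and (3) hold for $\hat A$, by (\ref{pro:W(T)}) and~(\ref{pro:Wsch(T)}). It follows that the two maps are well defined and injective for $A$. It remains to see that the array of a Witt vector $f$ with values in $A$ has entries in $A$. By~(\ref{eq:rect}), the value $f(m_{n^i})$ is the product of $w_{i,n}$ and the earlier entries in its column, each of which is at least $w_{i,n}$. So $w_{i,n}\in A$, by (\ref{lem:division}) and induction on $i$. The same argument applies to $f(r_{i,j})=\prod_{k\leq i,\,l\leq j}u_{k,l}$, with induction on $i+j$.

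For the converse, let $x\leq a^2$ in $A$. Define a function on partitions by
$$
\phi_{a,x}(\lambda)=
\begin{cases}
a^{\lambda_1-\lambda_2}x^{\lambda_2}&\text{if }\ell(\lambda)\leq2,\\
0&\text{otherwise.}
\end{cases}
$$
In either basis, the product of the elements indexed by $\lambda$ and $\mu$ involves the one indexed by $\lambda+\mu$. Every $\nu$ that it involves contains $\lambda$ and $\mu$, and satisfies $|\nu|=|\lambda|+|\mu|$ and $\nu_1\leq\lambda_1+\mu_1$. Since $x\leq a^2$, this gives
$$
\phi_{a,x}(\nu)\leq\phi_{a,x}(\lambda+\mu)=\phi_{a,x}(\lambda)\phi_{a,x}(\mu).
$$
So $\phi_{a,x}$ defines an element of $W(A)$ and an element of $\Wsch(A)$.

Assume (2) or (3). Then $\phi_{a,x}$ comes from an array. Evaluating at $(1)$ and $(1,1)$ shows that its $(1,1)$ entry is $a$ and that its $(2,1)$ entry is some $b\leq a$ with $ab=x$. Thus $[0,a]\to[0,a^2]$ is surjective. On the other hand, any $b\leq a$ gives arrays $w\in\cM(A)$ and $u\in\cS(A)$ with
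$$
w_{1,n}=a^n,\quad w_{2,n}=b^n,\qquad u_{1,j}=a,\quad u_{2,j}=b,
$$
and all other rows zero. Each maps to $\phi_{a,ab}$. So $ab$ determines $b$, and $A$ has bounded division. \qed

\subsection{Proof of theorem~(\ref{thm:B})}
Embed $A$ in $\hat A$ as above. It is a sublattice by~(\ref{lem:division}). Apply (\ref{pro:ops}) in each factor. This shows that the $k$-th entry of the column in question is an upper bound for all the $k$-fold meets of the family, and that it is the sum of finitely many of them. So it is their supremum. \qed

\smallskip
For the same reason, the recipe in~(\ref{subsec:schur-ops}) is valid over any $\Bool$-algebra with bounded division.

\subsection{Proof of corollary~(\ref{cor:ET})}
(1): Recall Fekete's lemma: a nonnegative submultiplicative sequence satisfies $\lim g_n^{1/n}=\inf g_n^{1/n}$. Given $w\in\cM(\bT)$, put
$$
a_i=\inf_n w_{i,n}^{1/n},\qquad g_n=\inf_i w_{i,n}.
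$$
Then $a$ is decreasing, $g$ is submultiplicative, and both limits in the statement equal $\inf_{i,n}w_{i,n}^{1/n}$. Clearly $w_{i,n}\geq\max\{a_i^n,g_n\}$. The elements $c_k$ of~(\ref{lem:approx}) satisfy $c_k^n\leq w_{i,n}$ for all $k\geq i$ and all $n$, and hence $c_k\leq a_i$. Therefore $w_{i,n}\leq\max\{a_i^n,w_{\ell,n}\}$ for all $\ell\geq i$, and letting $\ell\to\infty$ gives the reverse inequality. Conversely, a pair $(a,g)$ as in the statement gives an element of $\cM(\bT)$ by~(\ref{subsec:finite-type}). The equality of the two limits ensures that $a_i=\lim_n w_{i,n}^{1/n}$ and $g_n=\lim_i w_{i,n}$.

(2): Let $\ell\to\infty$ in~(\ref{eq:border}). This gives the formula with $a_i=\inf_j u_{i,j}$ and $b_j=\inf_i u_{i,j}$, and both sequences tend to $\inf_{i,j}u_{i,j}$. Conversely, any pair with a common limit gives an element of $\cS(\bT)$ and is recovered from it in this way. \qed

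\section{$\Wsch(K)$}\label{sec:semifields}

In this section we prove theorem~(\ref{thm:C}). Fix a strict semifield $K$. By a \emph{valuation} we mean a homomorphism $v$ from $K$ to a tropical semifield. The first lemma is our substitute for additive cancellation.

\begin{lemma}\label{lem:cancel}
Let $y\in K$. Suppose that for every valuation $v$ we have $v(y)=1$, and there is a $c\in K$ with $v(c)\leq1$ and $y+c=1+c$. Then $y=1$.
\end{lemma}

\begin{proof}
Write $x\preceq x'$ if $x$ is a summand of $Nx'$ for some integer $N\geq1$. This preorder is compatible with sums and products. The quotient of $K$ by the associated equivalence is an idempotent semifield whose order is induced by $\preceq$. So by~(\ref{pro:embed}), we have $x\preceq x'$ if and only if $v(x)\leq v(x')$ for all valuations $v$.

Let $Z=\{c\mid y+c=1+c\}$. It is nonempty, since there is a valuation $K\to\Bool$. We claim that some $c\in Z$ satisfies $c\preceq1$. Suppose not. Then $0\notin Z$, and each $c\in Z$ has $v(c)>1$ for some $v$. Given $c,c'\in Z$, add their defining equations with weights $c'/(c+c')$ and $c/(c+c')$. This shows that $2cc'/(c+c')\in Z$. Every valuation $v$ sends this element to $\min\{v(c),v(c')\}$. Hence for each finite $F\subseteq Z$ there is a valuation $v_F$ which exceeds $1$ on all of $F$. Choose an ultrafilter on the set of finite subsets of $Z$ which contains $\{F\mid c\in F\}$ for each $c\in Z$. The ultraproduct of the $v_F$ is a valuation exceeding $1$ on all of $Z$, contrary to the hypothesis.

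So take $c\in Z$ with $c\preceq1$. Then also $c\preceq y$, and we can write $N=c+d$ and $Ny=c+d'$ with the same $N\geq1$. Applying $y+c=1+c$ repeatedly gives $Ny+c=N+c$. Adding $d$ to this gives $Ny+N=2N$, while adding $d'$ gives $2Ny=N+Ny$. Thus $2Ny=2N$, and $y=1$.
\end{proof}

Next we use the tropical classification to choose a starting point on each antidiagonal. From that point, the equations $X+Y=1$ can be solved outward in both directions, always for a term of valuation $1$.

\begin{lemma}\label{lem:pivot}
Let $R\in\cQ(T)$ be nowhere zero. For each $d\geq1$, there is a $p_d\in\{1,\dots,d\}$ such that, for all $i,j\geq1$ with $i+j=d$,
$$
Y_{i,j}=1\ \text{ if }i<p_d,\qquad X_{i,j}=1\ \text{ if }i\geq p_d.
$$
\end{lemma}

\begin{proof}
By (\ref{lem:Q-to-S}) and~(\ref{eq:border}), we can write $u_{k,l}=a_k+b_l$ for $k,l\leq d$, with $a$ and $b$ decreasing. If $Y_{i,j}<1$, then by~(\ref{eq:XYu}) we have $u_{k,j+1}<u_{k,j}$ for some $k\leq i$, and so $b_j>a_k\geq a_i$. Likewise, $X_{i',j'}<1$ implies $a_{i'}>b_{j'}$. If both held with $i+j=i'+j'=d$ and $i\leq i'$, we would have
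$$
b_j>a_i\geq a_{i'}>b_{j'}\geq b_j.
$$
So we may take $p_d$ to be the least $i$ with $Y_{i,d-i}<1$, or $d$ if there is none.
\end{proof}

\begin{proposition}\label{pro:identities}
Let $R\in\cQ(K)$ be nowhere zero. Let $F$ and $G$ be nonzero polynomials with coefficients in $\bN$, in variables indexed by the pairs $(i,j)$. If $F(r)=G(r)$ as symmetric functions, then $F(R)=G(R)$ in $K$.
\end{proposition}

\begin{proof}
We verify the hypotheses of~(\ref{lem:cancel}) for $y_0=F(R)/G(R)$. Fix a valuation $v\colon K\to T$. By (\ref{lem:Q-to-S}) and~(\ref{pro:Wsch(T)}), there is a homomorphism $\Sch\to T$ sending $r_{i,j}$ to $v(R_{i,j})$. Applying it to $F(r)=G(r)$ gives $v(y_0)=1$.

Let $V=\{y\in K\mid v(y)\leq1\}$, let $L=\bZ\otimes_\bN V$ be its ring of formal differences, and write $y\mapsto\bar y$ for the map $V\to L$. The other hypothesis of~(\ref{lem:cancel}) says exactly that $\bar y_0=1$. We may assume $L\neq0$.

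\emph{Step 1: coordinates.} Apply (\ref{lem:pivot}) to $v(R)$, and put $z_d=r_{p_d,\,d+1-p_d}$. When $i,j\geq1$ and $i+j=d+1$, the determinant $r_{i,j}$ is a polynomial in $h_1,\dots,h_d$ which is linear in $h_d$, with leading coefficient $\pm r_{i-1,j-1}\neq0$. So the $z_d$ are algebraically independent in the field $E=\bQ(h_1,h_2,\dots)$.

Let $\Gamma\subseteq E^\times$ be the free abelian group they generate, and let $\phi\colon\Gamma\to K^\times$ be the homomorphism sending $z_d$ to $R_{p_d,\,d+1-p_d}$. Put $\Gamma_0=\phi^{-1}(V)$. By algebraic independence, the subring of $E$ spanned by $\Gamma_0$ is the monoid ring $\bZ[\Gamma_0]$. So $m\mapsto\overline{\phi(m)}$ defines a ring map $\theta\colon\bZ[\Gamma_0]\to L$. Let $B\subseteq E$ be obtained from $\bZ[\Gamma_0]$ by inverting all elements whose images are units. Then $\theta$ extends to $B$, and an element of $B$ is a unit if and only if its image is.

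\emph{Step 2: good pairs.} Call a pair $(x,y)\in E\times K$ \emph{good} if
$$
x=m\xi,\qquad y=\phi(m)\eta,\qquad v(\eta)=1,\qquad \theta(\xi)=\bar\eta,
$$
for some $m\in\Gamma$, $\xi\in B$ and $\eta\in K$. Then $\bar\eta$ is a unit, and hence so is $\xi$. Good pairs have the following properties.

(a) They form a group under multiplication. This is immediate.

(b) They are closed under addition. Given two good pairs, we may assume $m'/m\in\Gamma_0$, because $T$ is totally ordered. Then the data $m$, $\xi+(m'/m)\xi'$ and $\eta+\phi(m'/m)\eta'$ show that the sum is good.

(c) If $(x,y)$ is good and $v(y)\leq1$, then $x\in B$ and $\theta(x)=\bar y$. Indeed, in this case $m\in\Gamma_0$.

(d) If $(x,y)$ is good, $y+y'=1$ and $v(y')=1$, then $(1-x,y')$ is good. For we have $v(y)\leq1$, and so (c) gives $\theta(1-x)=1-\bar y=\overline{y'}$. Thus we can take $m=1$.

\emph{Step 3: propagation.} Call a position $(i,j)$ good if the pair $(r_{i,j},R_{i,j})$ is good. Positions with $i=0$ or $j=0$ are good. Suppose that all positions with $i+j\leq d$ are good, where $d\geq1$. The position $(p_d,d+1-p_d)$ is good by construction.

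Let $i,j\geq1$ with $i+j=d$. By (a), the pair $(X_{i,j}(r),X_{i,j}(R))$ is good if and only if $(i+1,j)$ is, and the pair $(Y_{i,j}(r),Y_{i,j}(R))$ is good if and only if $(i,j+1)$ is. The equation $X_{i,j}+Y_{i,j}=1$ holds for both $r$ and $R$. So by (d) and the choice of $p_d$, goodness passes from $(i,j+1)$ to $(i+1,j)$ when $i\geq p_d$, and from $(i+1,j)$ to $(i,j+1)$ when $i<p_d$. It therefore spreads from row $p_d$ to the whole antidiagonal $i+j=d+1$. By induction, all positions are good.

By (a) and (b), the pair $(F(r)/G(r),F(R)/G(R))=(1,y_0)$ is good. Since $v(y_0)=1$, property (c) gives $\bar y_0=\theta(1)=1$.
\end{proof}

\subsection{Proof of theorem~(\ref{thm:C})}
By (\ref{cor:rectangles})(2), only surjectivity remains. Let $R\in\cQ(K)$. If $R$ is nowhere zero, then by~(\ref{pro:identities}) the rule $F(r)/G(r)\mapsto F(R)/G(R)$ is a well-defined homomorphism on the semifield consisting of $0$ and all such ratios. This semifield contains $\Sch$, by (\ref{cor:rectangles})(1), and so we obtain a Witt vector with the required values.

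Now suppose $R$ has a zero. Its zero set is closed upward, and by~(\ref{eq:Q}) it contains $(i,j)$ whenever it contains $(i+1,j)$ and $(i,j+1)$. In other words, the image of $(R_{i,j})_{i,j\geq1}$ under $K\to\Bool$ lies in $\cS(\Bool)$. By~(\ref{eq:border}), the zero set is a quadrant $\{i>p,\ j>q\}$ with $p,q\geq0$. For $j>q$ we have $R_{p,j}^2=R_{p,j-1}R_{p,j+1}$, and similarly in column $q$. So there are $c,\alpha,\beta\in K^\times$ with
$$
R_{p+k,q}=c\alpha^k,\qquad R_{p,q+l}=c\beta^l\qquad(k,l\geq0).
$$
Let $(P_{k,l})$ be a solution of~(\ref{eq:Q}) in positive rational numbers, for instance the image of $r$ under the specialization $h_n\mapsto1/n!$. Define an array $\tilde R$ in $K^\eps$ by
$$
\tilde R_{p+k,q+l}=c\,\alpha^k\beta^l\,P_{k,l}\,\eps^{kl}\qquad(k,l\geq0),
$$
and $\tilde R_{i,j}=R_{i,j}$ elsewhere. It agrees with $R$ outside the zero set of $R$.

We check that $\tilde R$ solves~(\ref{eq:Q}). At $(p+k,q+l)$ with $k,l\geq1$, the equation is that for $P$ multiplied by $c^2\alpha^{2k}\beta^{2l}\eps^{2kl}$. At any other position, the left side is an unchanged element of $K^\times$. The only possible change on the right is that a term which was $0$ now has positive order in $\eps$, and this does not affect the sum.

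By the first case, $\tilde R$ comes from some $\tilde f\in\Wsch(K^\eps)$. Each $\tilde f(s_\lambda)$ is a summand of $\tilde R_{1,1}^{|\lambda|}$ and so lies in $K^\eps_0$. Then $\rho\circ\tilde f\in\Wsch(K)$ maps to $R$. \qed

\section{Complements: $p$-typical Witt vectors and two examples}\label{sec:complements}

\subsection{The Boolean coincidences}
Borger and Grinberg observed that $W(\Bool)$, $\Wsch(\Bool)$ and the set $W_{(p)}(\Bool)$ of $p$-typical Witt vectors all have the same parametrization. The two coincidences have different ranges of validity.

The sets $\cM(\Bool)$ and $\cS(\Bool)$ are equal, since by (\ref{lem:approx}) and~(\ref{eq:border}) each consists of the arrays $a_i+b_j$ with $a,b$ decreasing. The point is that in $\Bool$ a sequence is submultiplicative exactly when it is decreasing. As any bounded distributive lattice $A$ embeds in a power of $\Bool$, we get $\cM(A)=\cS(A)$ for all such $A$. This equality fails over $\bT$.

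The $p$-typical coincidence does extend to $\bT$. By section~8 of~\cite{Borger}, the set $W_{(p)}(A)$ consists of the arrays $(a_{i,j})_{i,j\geq0}$ with $a_{i,j}^p=pa_{i+1,j}+a_{i,j+1}$.

\begin{corollary}
Let $A$ be a $\Bool$-algebra with bounded division in which every element is a $p$-th power. Then the formula $u_{i+1,j+1}=a_{i,j}^{1/p^{i+j}}$ defines a bijection $W_{(p)}(A)\to\Wsch(A)$.
\end{corollary}

\begin{proof}
The map $x\mapsto x^p$ is an injective homomorphism on any tropical semifield. So by~(\ref{pro:embed}), it is an automorphism of $A$. Applying its inverse $i+j+1$ times turns the relation at $(i,j)$ into~(\ref{eq:S}).
\end{proof}

\subsection{$\Bool$-algebras with nilpotents}
Suppose $A$ satisfies only the injectivity condition of~(\ref{pro:embed}). Then theorem~(\ref{thm:A}), applied to $\hat A$, still describes $W(A)$ and $\Wsch(A)$: they consist of the arrays over $\hat A$ for which all the permanents, or all the products, lie in $A$. This covers the $\Bool$-algebras without nontrivial nilpotent pairs, in the sense of~\cite{JM}.

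Beyond them, no coordinate can be eliminated at all. Let $A$ be the chain $0<1<t<t^2$, with $t^3=t^2$. Let $U$ be any set of nonzero partitions containing at most one of each size. Send $m_\lambda$ to $1$ if $\lambda=0$, to $t$ if $\lambda\in U$, and to $t^2$ otherwise. For nonzero $\lambda$ and $\mu$, the product $m_\lambda m_\mu$ involves the two distinct partitions $\lambda+\mu$ and $\lambda\uplus\mu$, and so it is sent to $t^2$. Hence we have a Witt vector. Comparing $U=\emptyset$ with $U=\{\lambda\}$, we see that the value at $m_\lambda$ is not determined even by the values at all the other basis elements. The same holds in the Schur basis. This is an idempotent version of the construction used in~\cite{BG} for the truncations of $\bN$.

\subsection{Big Witt vectors of general semifields}
In view of (\ref{eq:rect}) and theorem~(\ref{thm:C}), one might hope that over every strict semifield, a nowhere zero array satisfying all the polynomial relations among the $m_{n^i}$ comes from a big Witt vector. This fails already over $\bR_+$.

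Define a ring map $\phi_0$ from symmetric functions to $\bR$ by $\phi_0(\psi_1)=\phi_0(\psi_3)=1$ and $\phi_0(\psi_n)=0$ for all other $n$. The series
$$
\sum_{i\geq 0}\phi_0(m_{n^i})t^i=\exp\Big(\sum_{k\geq1}(-1)^{k-1}\phi_0(\psi_{nk})\frac{t^k}{k}\Big)
$$
is $\exp(t+t^3/3)$ for $n=1$, is $\exp(t)$ for $n=3$, and is $1$ otherwise. For $0<q<1$, define $\phi_q$ by $\phi_q(\psi_n)=\phi_0(\psi_n)+q^n/(1-q^n)$. This multiplies the $n$-th series by $\prod_{j\geq1}(1+q^{nj}t)$. So all the numbers $\phi_q(m_{n^i})$ are positive, and they satisfy every relation that the $m_{n^i}$ do. An element of $W(\bR_+)$ with these values would agree with $\phi_q$ on the power sums, and hence everywhere. But $m_{(2,1)}=\psi_1\psi_2-\psi_3$, and so $\phi_q(m_{(2,1)})$ tends to $-1$ as $q\to0$. For small $q$, there is therefore no such element.

We do not know whether a big Witt vector over an arbitrary strict semifield is at least determined by its values on rectangles.

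\end{document}
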